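\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\add}{\mathrm{add}\,}
\newcommand{\per}{\mathrm{per}\,}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Db}{D^b}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\rmod}{\mbox{mod-}}
\newcommand{\stmod}{\mbox{\underline{mod}-}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tri}[3]{\left(\begin{smallmatrix}#1&#2\\0&#3\end{smallmatrix}\right)}
\newenvironment{pf}{\noindent{\it Proof.}}{ $\Box$\medskip}

\newtheorem{therm}{Theorem}[section]
\newtheorem{defin}[therm]{Definition}
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\newtheorem{rmk}[therm]{Remark}
\numberwithin{equation}{section}

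\title{Stable equivalences of Morita type come from tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every stable equivalence of Morita type is induced by a classical tilting module, once the two algebras are enlarged to triangular matrix algebras by adjoining algebras of finite global dimension. For self-injective algebras the converse holds as well. This gives a Morita theorem for their stable categories, in which the generation axiom for a tilting complex is replaced by generation up to perfect complexes. We prove the corresponding theorem for singularity categories of Gorenstein algebras, using only one-point extensions. The results cover the stable equivalences that do not lift to derived equivalences, including the known examples for local symmetric algebras and for blocks with trivial intersection defect groups.
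\end{abstract}

\maketitle

\section{Introduction}

A self-injective algebra has two natural triangulated invariants, its derived category and its stable module category, and one would like to know when two algebras share either of them. For the derived category the answer is Rickard's theorem \cite{Ric1}: the algebras derived equivalent to $A$ are the endomorphism rings of tilting complexes over $A$. For the stable category one can study the images of the simple modules \cite{KoLi}, but there has been no description in terms of tilting. A derived equivalence of self-injective algebras yields a stable equivalence of Morita type \cite{Ric2,Ric3}, and Brou\'e's abelian defect group conjecture \cite{Bro} has prompted many attempts to reverse this implication. It can be reversed for Frobenius-finite algebras \cite{HuXi}. Similarly, an algebra without semisimple summands that is stably equivalent of Morita type to a Brauer graph algebra is derived equivalent to it \cite{LCLX}. In general it fails, already for blocks of finite groups \cite{BZ}.

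The failure is most visible for local algebras, whose only tilting complexes are shifts of free modules. Dugas \cite{Dug} constructed spherical and $\mathbb{P}^n$ stable twists for local symmetric algebras and showed that the former usually do not lift to the derived category. Li and Liu \cite{LiLiu} extended his constructions to non-local algebras. These examples suggest that stable equivalences lie outside the reach of tilting theory. We show here that all stable equivalences of Morita type lie within it, provided the algebras are first enlarged in a way that does not change their singularity categories.

Our model is birational geometry, where one compares two varieties by blowing up each of them. The algebraic substitute for a blow-up is a triangular matrix algebra. If $E$ has finite global dimension, we call algebras of the form
$$\begin{pmatrix}E&X\\0&A\end{pmatrix}\qquad\mbox{and}\qquad\begin{pmatrix}A&Y\\0&E\end{pmatrix}$$
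an {\it extension} and a {\it coextension} of $A$ by $E$, respectively. No condition is placed on the bimodules $X$ and $Y$. Our first result does not require self-injectivity.

\begin{therm}[cf.\ Theorem \ref{thm:tilt}]
Let $\alpha:\stmod A\to\stmod B$ be a stable equivalence of Morita type between indecomposable, non-semisimple algebras. There exist an extension $\Lambda$ of $A$ by a quasi-hereditary algebra, and a tilting $\Lambda$-module $T=T_1\oplus T_2$ of projective dimension at most one, such that
\begin{enumerate}
\item $\End_\Lambda(T_1)\cong B$, and $\End_\Lambda(T)$ is a coextension of $B$;
\item $\alpha$ is induced by the functor $\Ext^1_\Lambda(T_1,-):\rmod A\to\rmod B$.
\end{enumerate}
\end{therm}

Both $\Lambda$ and $T$ are given by explicit formulas, and the quasi-hereditary algebra depends only on $B$. For self-injective algebras the construction can be reversed, and the summand $T_1$ has an intrinsic description. We say that a perfect complex $T$ over $\Lambda$ is {\it absorbing} if it has no self-extensions in nonzero degrees, $\RHom_\Lambda(T,\Lambda)$ is perfect over $\End(T)$, and every $Y\in\Db(\Lambda)$ with $\RHom_\Lambda(T,Y)=0$ is perfect. For a tilting complex, such a $Y$ would have to vanish.

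\begin{therm}[cf.\ Theorem \ref{thm:morita} and Corollary \ref{coro:onepoint}]
For indecomposable, non-semisimple, self-injective algebras $A$ and $B$, the following are equivalent:
\begin{enumerate}
\item $A$ and $B$ are stably equivalent of Morita type.
\item Some extension of $A$ is derived equivalent to some extension of $B$.
\item $B$ is the endomorphism ring of an absorbing complex over an algebra obtained from $A$ by finitely many one-point extensions.
\end{enumerate}
\end{therm}

The last condition makes sense for any algebra. For Gorenstein algebras it describes the {\it standard} singular equivalences, meaning those induced by a complex of bimodules that is perfect on both sides.

\begin{therm}[cf.\ Theorem \ref{thm:gor}]
There is a standard singular equivalence between Gorenstein algebras $A$ and $B$ if and only if $B$ is the endomorphism ring of an absorbing complex over an iterated one-point extension of $A$.
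\end{therm}

The proofs use several earlier ideas. Auslander \cite{Aus} realized every algebra as a corner of an algebra of finite global dimension. Liu and Xi \cite{LiuXi} showed that a stable equivalence of Morita type passes to endomorphism rings of corresponding generators. The closest precursor of our tilting module is Ladkani's derived equivalence \cite{Lad} that exchanges the diagonal corners of a triangular matrix ring. In his theorem each corner is retained up to derived equivalence. In ours the corners $E,A$ are replaced by corners $B,F$, where $B$ need not be derived equivalent to $A$. Absorbing complexes are an algebraic form of the categorical absorption of singularities of Kuznetsov and Shinder \cite{KS}, and Section 6 uses the gluing technique of \cite{KL,Orl}. Our results do not settle the Auslander--Reiten conjecture on the number of simple modules, or Brou\'e's conjecture. They turn the former, for stable equivalences of Morita type, into a cancellation problem for derived categories.

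Section 2 treats extensions and shows that absorbing complexes induce singular equivalences. Section 3 collects what we need about bimodules. We construct the tilting module in Section 4 and deduce the Morita theorem in Section 5. In Section 6 we pass to one-point extensions and Gorenstein algebras. Section 7 applies the results to local algebras and blocks, and lists some open problems.

We work over an algebraically closed field $k$ and put $D=\Hom_k(-,k)$. Algebras and modules are finite-dimensional, modules are right modules, and maps are composed from right to left. We write $\Db(A)$ for the bounded derived category of $\rmod A$, $\per A$ for its subcategory of perfect complexes, and $\Dsg(A)=\Db(A)/\per A$ for the singularity category. If $A$ is self-injective, we identify $\Dsg(A)$ with the stable category $\stmod A$ as in \cite{Ric2}.

\section{Extensions and singularity categories}

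Let $E$ and $A$ be any algebras, $X$ an $(E,A)$-bimodule, and $\Lambda=\tri{E}{X}{A}$, with diagonal idempotents $e$ and $f$. A $\Lambda$-module is a triple $(U,V,\phi)$, where $U\in\rmod E$, $V\in\rmod A$ and $\phi:U\otimes_EX\to V$ is $A$-linear. On derived categories we have the functors
$$jV=(0,V,0),\qquad iU=(U,0,0),\qquad \lambda U=U\Lt_Ee\Lambda,\qquad gU=U\Lt_EX.$$
The functors $j$ and $\lambda$ are left adjoint to $Y\mapsto Yf$ and $Y\mapsto Ye$, respectively. They are fully faithful and preserve perfect complexes, and $(\lambda U)f=gU$. The exact sequence of bimodules $0\to jX\to e\Lambda\to iE\to0$ gives a natural triangle
\begin{equation}\label{eq:tri1}
jgU\longrightarrow\lambda U\longrightarrow iU\longrightarrow.
\end{equation}
Applying $\RHom_\Lambda(-,Y)$ to it, we obtain a triangle
\begin{equation}\label{eq:tri2}
\RHom_\Lambda(iU,Y)\longrightarrow\RHom_E(U,Ye)\longrightarrow\RHom_A(gU,Yf)\longrightarrow.
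\end{equation}
When $Y=\lambda U'$, the second arrow is the map induced by the functor $g$.

As in the introduction, $\Lambda$ is an {\bf extension} of $A$ if $E$ has finite global dimension, and we allow $E=0$. The case $E=k$ is a one-point extension. Call $E$ {\bf directed} if it is basic and its quiver has no oriented cycles. An extension by a directed algebra is an iterated one-point extension, as one sees by adjoining the vertices of $E$ one at a time.

\begin{lemma}[Cf.\ \cite{Che}]\label{lemma:sg}
If $\Lambda$ is an extension of $A$, then $j$ induces an equivalence $\Dsg(A)\to\Dsg(\Lambda)$.
\end{lemma}

\begin{pf}
The functor $j^*=-\Lt_\Lambda A$ preserves perfect complexes, and $j^*j\cong1$. For $Y\in\Db(\Lambda)$, the bimodule sequence $0\to e\Lambda\to\Lambda\to A\to0$ gives a natural triangle $\lambda(Ye)\to Y\to jj^*Y\to$. Its first term is perfect because $E$ has finite global dimension. Hence $j^*Y$ is bounded, and $Y\cong jj^*Y$ in $\Dsg(\Lambda)$.
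\end{pf}

Up to derived equivalence there is no difference between extensions and coextensions.

\begin{lemma}[Ladkani \cite{Lad}]\label{lemma:flip}
If $F$ has finite global dimension, then $\Gamma=\tri{B}{Y}{F}$ is derived equivalent to $\tri{F}{DY}{B}$.
\end{lemma}

\begin{pf}
Use the above notation for $\Gamma$, and put $R_1=j(DF)[1]$ and $R_2=iB$. Since $DF$ generates $\per F=\Db(F)$, the triangle (\ref{eq:tri1}) shows that $R_1$ and $R_2$ are perfect and generate $\per\Gamma$. By adjunction, $\RHom(R_1,R_1)\cong F$ and $\RHom(R_1,R_2)=0$. By (\ref{eq:tri2}), $\RHom(R_2,R_2)\cong B$ and $\RHom(R_2,R_1)\cong\RHom_F(Y,DF)\cong DY$. Thus $R_1\oplus R_2$ is a tilting complex with the stated endomorphism ring.
\end{pf}

Over a field, a perfect complex $T$ with $\Hom(T,T[n])=0$ for $n\neq0$ is isomorphic to a complex of bimodules on which $\End(T)$ acts from the left \cite{Kel}. We therefore phrase the main definition in terms of bimodules.

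\begin{defin}
Let $\Lambda$ and $B$ be algebras. A bounded complex $T$ of $(B,\Lambda)$-bimodules that is perfect over $\Lambda$ is {\bf absorbing}, with endomorphism ring $B$, if
\begin{itemize}
\item[(A1)] the natural map $B\to\RHom_\Lambda(T,T)$ is a quasi-isomorphism;
\item[(A2)] $\RHom_\Lambda(T,\Lambda)$ is perfect over $B$;
\item[(A3)] every $Y\in\Db(\Lambda)$ with $\RHom_\Lambda(T,Y)=0$ is perfect.
\end{itemize}
\end{defin}

\begin{propos}\label{prop:abs}
If $T$ is absorbing, then $H=\RHom_\Lambda(T,-)$ induces an equivalence $\Dsg(\Lambda)\to\Dsg(B)$.
\end{propos}

\begin{pf}
We have $H\cong-\Lt_\Lambda T^\vee$ for $T^\vee=\RHom_\Lambda(T,\Lambda)$. On unbounded derived categories, $H$ has the left adjoint $-\Lt_BT$ and the right adjoint $\RHom_B(T^\vee,-)$. The left adjoint is fully faithful by (A1), and hence so is the right adjoint. By (A2) the right adjoint takes $\Db(B)$ into $\Db(\Lambda)$. It follows that $H:\Db(\Lambda)\to\Db(B)$ is a Verdier localization.

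It remains to see that $Y\in\Db(\Lambda)$ is perfect if and only if $HY$ is. One direction is (A2). If $HY$ is perfect, then so is $HY\Lt_BT$. The cone of the counit $HY\Lt_BT\to Y$ is annihilated by $H$, so it is perfect by (A3). Thus $Y$ is perfect.
\end{pf}

A {\bf standard singular equivalence} from $A$ to $B$ is a bounded complex $M$ of $(A,B)$-bimodules, perfect on both sides, for which $-\Lt_AM$ induces an equivalence $\Dsg(A)\to\Dsg(B)$. See \cite{Wan,Dal} for the related notion of a singular equivalence of Morita type with level.

\begin{coro}\label{coro:std}
Let $T$ be an absorbing complex over an extension $\Lambda$ of $A$, with endomorphism ring $B$. Then $\RHom_\Lambda(T,jA)$ is a standard singular equivalence from $A$ to $B$.
\end{coro}

\begin{pf}
This complex is $M=A\Lt_\Lambda T^\vee$, and $Hj\cong-\Lt_AM$. It is perfect over $A$ because $T^\vee$ is perfect over $\Lambda$ on the left. It is perfect over $B$ by (A2), since $jA$ is projective. Now combine Lemma \ref{lemma:sg} and Proposition \ref{prop:abs}.
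\end{pf}

\section{Bimodules of Morita type}

In this section and the next, $A$ and $B$ are indecomposable and not semisimple. Bimodules ${}_AM_B$ and ${}_BN_A$, each projective on both sides, define a {\it stable equivalence of Morita type} if there are bimodule isomorphisms
$$M\otimes_BN\cong A\oplus P\qquad\mbox{and}\qquad N\otimes_AM\cong B\oplus Q$$
with $P$ and $Q$ projective bimodules. We abbreviate $V\otimes_AM$ to $VM$ and $C\otimes_BN$ to $CN$. The modules $V\otimes_AP$ and $C\otimes_BQ$ are always projective, so the two functors induce mutually inverse equivalences of stable categories. We call $(M,N)$ an {\bf adjoint pair} if in addition $-\otimes_AM$ is both left and right adjoint to $-\otimes_BN$.

\begin{therm}[Dugas and Mart\'{\i}nez-Villa \cite{DMV}]\label{thm:dmv}
Suppose that $M$ and $N$ define a stable equivalence of Morita type. After their projective bimodule summands are removed, they form an adjoint pair.
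\end{therm}

Removing these summands does not change the functors on stable categories. For an adjoint pair, we write $\epsilon_V:VMN\to V$ and $\eta_C:C\to CNM$ for the counit and unit of the adjunction $\Hom_A(CN,V)\cong\Hom_B(C,VM)$.

\begin{lemma}\label{lemma:split}
For an adjoint pair, each $\epsilon_V$ is a split epimorphism with projective kernel, and each $\eta_C$ is a split monomorphism with projective cokernel.
\end{lemma}

\begin{pf}
Both functors preserve projectives, so the adjunction passes to the stable categories. There the functors are equivalences, and so $\epsilon$ and $\eta$ become isomorphisms.

We have $\epsilon_V=V\otimes\epsilon_A$, where $\epsilon_A:A\oplus P\to A$ is a bimodule map. Its restriction to $A$ is multiplication by a central element $z$. If $z$ is not a unit, it lies in the radical, because $A$ is indecomposable. Then for a non-projective simple module $S$, the map $\epsilon_S$ factors through the projective module $S\otimes_AP$. This is impossible, as $\epsilon_S$ is a stable isomorphism. So $\epsilon_A$ is a split epimorphism of bimodules, and its kernel is isomorphic to $P$ by the Krull--Schmidt theorem. The argument for $\eta$ is dual.
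\end{pf}

The following is essentially a theorem of Rickard \cite{Ric4}. We give the proof in the form we need.

\begin{propos}\label{prop:selfinj}
Suppose that $A$ and $B$ are self-injective. If there is a standard singular equivalence from $A$ to $B$, then they are stably equivalent of Morita type.
\end{propos}

\begin{pf}
Replace the given complex by a projective resolution over $A^{\op}\otimes B$. Since it is perfect on both sides, the cokernel $M$ of the differential ending in degree $-n$ is projective on both sides for $n\gg0$. The complex differs from $M[n]$ by a bounded complex of projective bimodules, and tensoring with the latter takes $\Db(A)$ into $\per B$. Thus $-\otimes_AM$ induces an equivalence $\stmod A\to\stmod B$.

Its right adjoint is given by $N=\Hom_B(M,B)$, which is projective over $B$. It is also projective over $A$, since $B\in\add DB$ and $\Hom_B(M,DB)\cong DM$ is injective. Complete the unit to an exact sequence of bimodules
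$$0\longrightarrow A\longrightarrow(M\otimes_BN)\oplus I\longrightarrow P\longrightarrow0$$
with $I$ projective. The sequence splits on each side, so $P$ is projective on both sides. The unit is a stable isomorphism at each simple module $S$, and hence $S\otimes_AP$ is projective. For any simple left module $S'$ we obtain
$$\Tor_1^{A^{\op}\otimes A}(P,S\otimes_kS')\cong\Tor_1^A(S\otimes_AP,S')=0.$$
Every simple left $A^{\op}\otimes A$-module has the form $S\otimes_kS'$, so $P$ is a projective bimodule. As $A$ is an indecomposable non-projective bimodule, $M\otimes_BN$ is the direct sum of $A$ and a projective bimodule. The counit gives the corresponding statement for $N\otimes_AM$ in the same way.
\end{pf}

\section{The tilting module}

Fix an adjoint pair $(M,N)$ and a generator $L$ of $\rmod B$ such that $E=\End_B(L)$ has finite global dimension. Such generators exist. If $J$ is the radical of $B$ and $\ell$ is its Loewy length, one can take
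\begin{equation}\label{eq:aus}
L=B/J\oplus B/J^2\oplus\cdots\oplus B/J^{\ell}
\end{equation}
by \cite{Aus}, and then $E$ is quasi-hereditary by \cite{DR}. We set
$$L'=A\oplus LN,\qquad F=\End_A(L'),\qquad \Lambda=\begin{pmatrix}E&LN\\0&A\end{pmatrix}.$$
Notice that $L'M\in\add L$, since $M_B$ is projective and $LNM\cong L\oplus(L\otimes_BQ)$.

\begin{lemma}[Cf.\ \cite{LiuXi}]\label{lemma:gldim}
The algebra $F$ has finite global dimension.
\end{lemma}

\begin{pf}
Let $d$ be the global dimension of $E$, and let $V\in\rmod A$. A projective resolution of the $E$-module $\Hom_B(L,VM)$ comes from a complex
$$0\to C_d\to\cdots\to C_0\to VM\to0,\qquad C_s\in\add L,$$
which becomes exact under $\Hom_B(L,-)$. Tensor it with $N$. The result becomes exact under $\Hom_A(L',-)$, because $\Hom_A(L',(-)N)\cong\Hom_B(L'M,-)$. Each $C_sN$ lies in $\add L'$, so the $F$-module $\Hom_A(L',VMN)$ has projective dimension at most $d$. The same is true of its summand $\Hom_A(L',V)$. The kernel of any map between projective $F$-modules has this form, and thus $F$ has global dimension at most $d+2$.
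\end{pf}

For $C\in\add L$, put $hC=\Hom_B(L,C)$. The functor $h$ identifies $\add L$ with the category of projective $E$-modules, and $hC\otimes_ELN\cong CN$ naturally. Given a split epimorphism $p:CN\to V$ with projective kernel $K$, we may therefore form the $\Lambda$-module
$$Z(C,p)=(hC,V,p).$$
It has the projective resolution $0\to jK\to\lambda(hC)\to Z(C,p)\to0$. For any $\Lambda$-module $W=(U,V',\phi)$, this resolution yields an exact sequence
\begin{equation}\label{eq:hom}
0\to\Hom_\Lambda(Z(C,p),W)\to\Hom_E(hC,U)\stackrel{\delta}{\longrightarrow}\Hom_A(K,V')\to\Ext^1_\Lambda(Z(C,p),W)\to0,
\end{equation}
where $\delta(u)$ is the restriction of $\phi\circ(u\otimes1)$ to $K$.

We need two instances of this construction. The first uses the zero map out of the projective $A$-module $N$, and the second uses Lemma \ref{lemma:split}:
$$T_1=(hB,0,0),\qquad T(V)=(h(VM),V,\epsilon_V)\quad\mbox{for }V\in\add L'.$$
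Finally, let $T_2=T(L')$.

\begin{lemma}\label{lemma:hom}
Let $Z=Z(C,p)$, with $p:CN\to V$ as above, and let $V'\in\add L'$.
\begin{enumerate}
\item $\Hom_\Lambda(Z,T_1)\cong\Hom_B(C,B)$ and $\Ext^1_\Lambda(Z,T_1)=0$.
\item Restriction to $A$-components is a bijection $\Hom_\Lambda(Z,T(V'))\to\Hom_A(V,V')$, and $\Ext^1_\Lambda(Z,T(V'))=0$.
\end{enumerate}
\end{lemma}

\begin{pf}
For $W=T_1$, the third term of (\ref{eq:hom}) vanishes and the second is $\Hom_B(C,B)$. This gives (1).

For $W=T(V')$, the second term is $\Hom_B(C,V'M)$. The adjunction $u\mapsto\epsilon_{V'}\circ(uN)$ identifies it with $\Hom_A(CN,V')$, and $\delta$ becomes restriction to $K$. As $K$ is a direct summand of $CN$, the map $\delta$ is onto. Its kernel consists of the maps $vp$ with $v\in\Hom_A(V,V')$, and $v$ is the $A$-component of the corresponding homomorphism.
\end{pf}

\begin{therm}\label{thm:tilt}
The module $T=T_1\oplus T_2$ is a tilting $\Lambda$-module of projective dimension at most one. Moreover,
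$$\End_\Lambda(T)\cong\begin{pmatrix}B&\Hom_B(L'M,B)\\0&F\end{pmatrix}$$
is a coextension of $B=\End_\Lambda(T_1)$, and $\Ext^1_\Lambda(T_1,jV)\cong VM$ naturally in $V\in\rmod A$.
\end{therm}

\begin{pf}
Both summands have the form $Z(C,p)$, so they have projective dimension at most one. Lemma \ref{lemma:hom} shows that $\Ext^1_\Lambda(T,T)=0$, and that
$$\End_\Lambda(T_1)\cong B,\quad\Hom_\Lambda(T_2,T_1)\cong\Hom_B(L'M,B),\quad\Hom_\Lambda(T_1,T_2)=0,\quad\End_\Lambda(T_2)\cong F.$$
These identifications respect composition. By Lemma \ref{lemma:gldim}, the resulting matrix algebra is a coextension of $B$.

We next coresolve $\Lambda=f\Lambda\oplus e\Lambda$ by $\add T$. The module $f\Lambda=(0,A,0)$ is a submodule of $T(A)$, with quotient $(hM,0,0)$. For $e\Lambda=(hL,LN,1)$, the identity $\epsilon_{LN}\circ(\eta_LN)=1$ shows that
$$(h\eta_L,1):(hL,LN,1)\longrightarrow(h(LNM),LN,\epsilon_{LN})=T(LN)$$
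is a homomorphism. By Lemma \ref{lemma:split} it is injective, with cokernel $(hC,0,0)$ for a projective $B$-module $C$. Both cokernels lie in $\add T_1$, so we have an exact sequence
$$0\longrightarrow\Lambda\longrightarrow T_2\longrightarrow T_1'\longrightarrow0,\qquad T_1'\in\add T_1.$$
Hence $T$ is a tilting module.

Finally, apply (\ref{eq:hom}) to $T_1$ and $W=jV$. Here $U=0$ and $K=N$, and $\End_\Lambda(T_1)=B$ acts on $K$ by left multiplication. So there are natural isomorphisms of $B$-modules $\Ext^1_\Lambda(T_1,jV)\cong\Hom_A(N,V)\cong VM$.
\end{pf}

Together with Theorem \ref{thm:dmv} and the choice (\ref{eq:aus}), this proves Theorem 1.1.

\begin{rmk}
\textup{Put $\Gamma=\End_\Lambda(T)$. By \cite{Hap}, the functor $\RHom_\Lambda(T,-)[1]$ is an equivalence $\Db(\Lambda)\to\Db(\Gamma)$. The sequence (\ref{eq:hom}) shows that $\Hom_\Lambda(T,jV)=0$ for every $A$-module $V$. So this equivalence restricts to an exact, fully faithful functor $\rmod A\to\rmod\Gamma$, and $-\otimes_AM$ is its composite with restriction to the corner $B$. In this sense the derived equivalence lifts the given stable equivalence.}
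\end{rmk}

\section{A Morita theorem for stable categories}

For self-injective algebras, every derived equivalence between extensions gives back a stable equivalence of Morita type.

\begin{therm}\label{thm:morita}
Let $A$ and $B$ be indecomposable, non-semisimple, self-injective algebras. The following are equivalent:
\begin{enumerate}
\item $A$ and $B$ are stably equivalent of Morita type.
\item Some extension of $A$ has a tilting module whose endomorphism ring is a coextension of $B$.
\item Some extension of $A$ is derived equivalent to some extension of $B$.
\item $B$ is the endomorphism ring of an absorbing complex over some extension of $A$.
\end{enumerate}
\end{therm}

\begin{pf}
$(1)\Rightarrow(2)$ follows from Theorems \ref{thm:dmv} and \ref{thm:tilt}, and $(2)\Rightarrow(3)$ from Lemma \ref{lemma:flip}.

$(3)\Rightarrow(4)$: Suppose that an extension $\Lambda$ of $A$ is derived equivalent to an extension $\tri{F}{X}{B}$ of $B$. By Lemma \ref{lemma:flip}, it is also derived equivalent to $\Gamma=\tri{B}{DX}{F}$. Let $e$ be the idempotent of $\Gamma$ belonging to $B$. We claim that $e\Gamma$ is absorbing over $\Gamma$. We have $\RHom_\Gamma(e\Gamma,Y)=Ye$, so (A1) and (A2) follow from $e\Gamma e=\Gamma e=B$. If $Ye$ is acyclic, then $Y$ lies in $j\Db(F)=j(\per F)$, which gives (A3).

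By \cite{Ric3}, there is a two-sided tilting complex $\Theta$ of $(\Gamma,\Lambda)$-bimodules. Since $\RHom_\Lambda(e\Theta,-)\cong\RHom_\Lambda(\Theta,-)e$, the complex $e\Theta$ is absorbing over $\Lambda$, with endomorphism ring $B$.

$(4)\Rightarrow(1)$ follows from Corollary \ref{coro:std} and Proposition \ref{prop:selfinj}.
\end{pf}

\section{One-point extensions and Gorenstein algebras}

We now show that the extension in Theorem \ref{thm:morita}(4) can be built from one-point extensions. The argument uses only one of the two adjunctions, and so it applies to Gorenstein algebras.

We need a device for turning complexes into modules. For $n\geq0$, let $\Pi$ be the path algebra of a linearly oriented quiver with $n+1$ vertices, modulo the paths of length two. Label its indecomposable projectives $P_{-n},\ldots,P_0$ so that the nonzero radical maps are $P_s\to P_{s+1}$. These maps form a complex
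$$\Xi=(P_{-n}\to\cdots\to P_0),$$
with $P_s$ in degree $s$. A complex $W^\bullet$ concentrated in degrees $-n,\ldots,0$ determines a left $\Pi$-module $W=\bigoplus_sW^s$, for which $P_s\otimes_\Pi W=W^s$ and $\Xi\otimes_\Pi W=W^\bullet$.

\begin{lemma}\label{lemma:xi}
We have $\RHom_\Pi(\Xi,P_s)=0$ for $s>-n$, and $\RHom_\Pi(\Xi,\Xi)\cong k$. The objects $\Xi,P_{-n+1},\ldots,P_0$ generate $\per\Pi$.
\end{lemma}

\begin{pf}
For $s>-n$, the complex $\Hom(\Xi,P_s)$ consists of the isomorphism $\Hom(P_s,P_s)\to\Hom(P_{s-1},P_s)$. It follows that $\RHom(\Xi,\Xi)\cong\RHom(\Xi,P_{-n}[n])\cong k$. The last assertion is clear.
\end{pf}

\begin{lemma}[Cf.\ \cite{KL,Orl}]\label{lemma:directed}
For any algebra $B$ there are a directed algebra $E_0$ and a bounded complex $\psi_0$ of $(B,E_0)$-bimodules such that $B\to\RHom_{E_0}(\psi_0,\psi_0)$ is a quasi-isomorphism.
\end{lemma}

\begin{pf}
Take $L$ as in (\ref{eq:aus}). The quasi-hereditary algebra $\End_B(L)$ has a projective module with endomorphism ring $B$. Its standard modules form a full exceptional collection $\Delta_1,\ldots,\Delta_r$, which we order so that $\RHom(\Delta_t,\Delta_s)=0$ for $s<t$. Let $\C_t$ be the pretriangulated dg category generated by $\Delta_1,\ldots,\Delta_t$. We show by induction that $\C_t$ has a quasi-fully faithful embedding into the dg category of perfect complexes over a directed algebra. For $t=r$, the lemma then follows from \cite{Kel}.

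For $t=1$ the algebra $k$ will do. Suppose that $\Phi:\C_{t-1}\to\per R$ is such an embedding, with $R$ directed. Since $\C_{t-1}$ is generated by an exceptional collection, the dg functor $\RHom(-,\Delta_t)$ on $\C_{t-1}$ is represented by an object $Z$. After shifting $\Delta_t$, we may take $W^\bullet=\Phi Z$ to be a complex of projective $R$-modules in degrees $-n,\ldots,0$. View it as a $(\Pi,R)$-bimodule $W$, and form the directed algebra $R'=\tri{\Pi}{W}{R}$. By Lemma \ref{lemma:xi} and adjunction, the object $\lambda\Xi\in\per R'$ satisfies
$$\RHom(\lambda\Xi,\lambda\Xi)\cong k,\qquad\RHom(\lambda\Xi,j\Phi(-))=0,\qquad\RHom(j\Phi(-),\lambda\Xi)\cong\RHom(-,\Delta_t).$$
Suppose that a pretriangulated dg category is generated by a subcategory $\C$ and an exceptional object $\Delta$ with $\RHom(\Delta,\C)=0$. Then it is determined up to quasi-equivalence by $\C$ and the dg $\C$-module $\RHom(-,\Delta)$; see \cite[\S4]{KL} or \cite[\S3]{Orl}. Hence $j\Phi(\C_{t-1})$ and $\lambda\Xi$ generate a copy of $\C_t$.
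\end{pf}

\begin{propos}\label{prop:onepoint}
Let $N$ be a standard singular equivalence from $B$ to $A$, and suppose that $M=\RHom_A(N,A)$ is perfect over $B$. Then there is an absorbing complex $T$ over an iterated one-point extension $\Lambda$ of $A$, with endomorphism ring $B$, such that $\RHom_\Lambda(T,j(-))\cong-\Lt_AM[-1]$.
\end{propos}

\begin{pf}
The functor $-\Lt_AM\cong\RHom_A(N,-)$ is right adjoint to $-\Lt_BN$. Both functors preserve bounded complexes and perfect complexes, so the adjunction descends to the singularity categories. Consequently $M$ is a standard singular equivalence, and for every $C\in\Db(B)$ the unit
\begin{equation}\label{eq:unit}
C\longrightarrow\RHom_A(N,C\Lt_BN)
\end{equation}
has a perfect cone.

Choose $E_0$ and $\psi_0$ as in Lemma \ref{lemma:directed}. Put $\pi=\RHom_{E_0}(\psi_0,-)$ and $X^\bullet=\pi(E_0)\Lt_BN$. The latter is a bounded complex of $(E_0,A)$-bimodules, and $c\Lt_{E_0}X^\bullet\cong\pi(c)\Lt_BN$ for $c\in\per E_0$. Shifting $\psi_0$ and truncating a projective resolution, we may assume that $X^\bullet$ lies in degrees $-n,\ldots,0$ and that $X^s$ is a projective bimodule for $s>-n$.

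The algebra $E=\Pi\otimes_kE_0$ is directed, and $X^\bullet$ determines an $(E,A)$-bimodule $X$. Set
$$\Lambda=\begin{pmatrix}E&X\\0&A\end{pmatrix},\qquad\psi=\Xi\otimes_k\psi_0,\qquad T=i\psi.$$
By Lemma \ref{lemma:xi}, the functor $c\mapsto\Xi\otimes_kc$ is fully faithful, and by construction $g(\Xi\otimes_kc)\cong\pi(c)\Lt_BN$. In particular $\RHom_E(\psi,\psi)\cong B$, and $g\psi\cong N$ as complexes of bimodules. The triangle (\ref{eq:tri1}) now shows that $T$ is perfect. Writing $H=\RHom_\Lambda(T,-)$, we obtain from (\ref{eq:tri2}) a triangle
\begin{equation}\label{eq:H}
HY\longrightarrow\RHom_E(\psi,Ye)\longrightarrow\RHom_A(N,Yf)\longrightarrow
\end{equation}
in $\Db(B)$. Taking $Y=T$ gives (A1), and taking $Y=jV$ gives $HjV\cong V\Lt_AM[-1]$.

To prove (A2), we use that $\per\Lambda$ is generated by $jA$, $\lambda(\Xi\otimes E_0)$, and the objects $\lambda(P_s\otimes E_0)$ with $s>-n$. The complex $HjA\cong M[-1]$ is perfect. For $Y=\lambda(\Xi\otimes E_0)$, the second arrow of (\ref{eq:H}) is the map induced by $g$. Under the above identifications, it is the map induced by $-\Lt_BN$ on $\RHom_B(B,\pi(E_0))$. This is the unit (\ref{eq:unit}) at $C=\pi(E_0)$, so $HY$ is perfect. For $Y=\lambda(P_s\otimes E_0)$, the middle term of (\ref{eq:H}) vanishes by Lemma \ref{lemma:xi}. The last term is $X^s\Lt_AM$, which is perfect because $X^s$ is projective over $A$. This proves (A2).

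Thus $H$ induces a functor $\Dsg(\Lambda)\to\Dsg(B)$. It is an equivalence, since $j$ and $Hj$ induce equivalences. If $HY=0$, then $Y$ vanishes in $\Dsg(\Lambda)$, and this is (A3).
\end{pf}

Recall that $A$ is {\it Gorenstein} if it has finite injective dimension on both sides. In this case $DA$ is perfect and generates $\per A$.

\begin{therm}\label{thm:gor}
Let $A$ and $B$ be Gorenstein algebras. There is a standard singular equivalence from $A$ to $B$ if and only if $B$ is the endomorphism ring of an absorbing complex $T$ over an iterated one-point extension $\Lambda$ of $A$. Every standard singular equivalence is induced by $\RHom_\Lambda(T,j(-))$ for such a pair $(\Lambda,T)$.
\end{therm}

\begin{pf}
The existence of $T$ is sufficient by Corollary \ref{coro:std}. For the converse, let $N$ be any bounded complex of $(B,A)$-bimodules that is perfect on both sides. Then $\RHom_A(N,A)$ is perfect over $A$. It is also perfect over $B$, because it lies in the thick subcategory generated by $\RHom_A(N,DA)\cong DN$, and $DN$ lies in the one generated by $DB$. The same holds with $A$ and $B$ interchanged.

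Now let $M_0$ be a standard singular equivalence from $A$ to $B$. Its adjoint $N=\RHom_B(M_0,B)$ is perfect on both sides and induces the inverse equivalence, and it satisfies the hypothesis of Proposition \ref{prop:onepoint}. The resulting functor $-\Lt_AM$ is again inverse to $-\Lt_BN$ on singularity categories, so it agrees there with $-\Lt_AM_0$. Replacing $T$ by $T[-1]$ removes the shift.
\end{pf}

\begin{coro}\label{coro:onepoint}
In Theorem \ref{thm:morita}(4), the extension may be taken to be an iterated one-point extension of $A$.
\end{coro}

\begin{pf}
Self-injective algebras are Gorenstein, and a stable equivalence of Morita type between them is a standard singular equivalence.
\end{pf}

\section{Examples and questions}

\subsection{Local symmetric algebras}
Let $A$ be a local symmetric algebra with radical $J$ and Loewy length $\ell\geq2$. The module (\ref{eq:aus}) has $\ell$ indecomposable summands. By Theorem \ref{thm:tilt}, every auto-equivalence of Morita type of $\stmod A$ is therefore induced by a tilting module over an algebra with $\ell+1$ simple modules. The corner $E$ is the same for all of them, and only the gluing bimodule changes.

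Consider the spherical stable twists of \cite{Dug}. Here $A$ is free on both sides over a subalgebra $R\cong k[t]/(t^m)$, and the stable endomorphism ring of $k\otimes_RA$ is two-dimensional. The kernel $K$ of the multiplication $A\otimes_RA\to A$ induces an auto-equivalence of $\stmod A$ \cite[Theorem 5.4]{Dug}. It does not lift to $\Db(A)$ when $A$ has rank greater than $2$ over $R$ \cite[Proposition 5.5]{Dug}.

Since $A$ is symmetric, $(DK,K)$ is an adjoint pair. Taking $N=K$, we find that the gluing bimodule of $\Lambda$ is a sum of relative syzygies:
$$LN\cong\bigoplus_{s=1}^{\ell}\ker\big((A/J^s)\otimes_RA\longrightarrow A/J^s\big).$$
The module $T_1$ is indecomposable, and $\Ext^1_\Lambda(T_1,-)$ induces the inverse of $-\otimes_AK$. For the dihedral algebra $k\langle x,y\rangle/(x^2,y^2,(xy)^q-(yx)^q)$ with $R=k[x]$, the algebra $\Lambda$ has $2q+2$ simple modules.

\subsection{Blocks with trivial intersection defect groups}
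Let $k$ have characteristic $p$, and let $G$ be a finite group whose Sylow $p$-subgroups are nontrivial and intersect trivially. Restriction and induction give a stable equivalence of Morita type between the principal block $B$ of $kG$ and the principal block $b$ of a Sylow normalizer \cite{Bro}.

When the Sylow subgroups are abelian, Brou\'e's conjecture predicts that $B$ and $b$ are derived equivalent. Otherwise this can fail. For $G=\mathrm{PSU}_3(q)$ in defining characteristic and several small $q$, Bouc and Zimmermann \cite{BZ} showed that the centers of $B$ and $b$ are not isomorphic. Theorem \ref{thm:morita} shows that an extension of $B$ is always derived equivalent to an extension of $b$, with no assumption on the structure of the Sylow subgroup. The same examples show that the extensions cannot be omitted from that theorem.

\subsection{Discussion and open questions}
Write $l(A)$ for the number of simple $A$-modules. The Auslander--Reiten conjecture \cite{ARS} asserts that stably equivalent algebras have the same number of non-projective simple modules; see \cite{ChXi} for a recent discussion. Let $A$ and $B$ be as in Theorem \ref{thm:morita}. If an extension of $A$ by $E$ is derived equivalent to an extension of $B$ by $F$, then
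$$l(A)+l(E)=l(B)+l(F).$$
For stable equivalences of Morita type between such algebras, the conjecture is thus equivalent to the statement that $l(E)=l(F)$ in every such situation. We do not know whether this holds.

Our construction treats the two sides differently. We can choose $E$ to be quasi-hereditary, but we only know that $F$ has finite global dimension. Can both be chosen quasi-hereditary? A quasi-hereditary algebra has Cartan determinant $1$, and derived equivalences preserve Cartan determinants. With the choice (\ref{eq:aus}), Theorem \ref{thm:tilt} therefore gives
$$\det C_A=\det C_B\cdot\det C_F.$$
Stable equivalences of Morita type are known to preserve the absolute value of the Cartan determinant \cite{Xi}, and a positive answer would show that they preserve its sign.

Finally, the Gorenstein hypothesis in Theorem \ref{thm:gor} serves only to make certain adjoint bimodules perfect, and Corollary \ref{coro:std} holds without it. It would be interesting to know whether every singular equivalence of Morita type with level, between arbitrary algebras, is induced by an absorbing complex over an extension.

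\begin{thebibliography}{99}

\bibitem{Aus} M.~Auslander, {\it Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, London, 1971.

\bibitem{ARS} M.~Auslander, I.~Reiten and S.~O.~Smal\o, {\it Representation theory of Artin algebras}, Cambridge Univ. Press, 1995.

\bibitem{BZ} S.~Bouc and A.~Zimmermann, On a question of Rickard on tensor products of stably equivalent algebras, {\it Exp. Math.} 26 (2017), 31--44.

\bibitem{Bro} M.~Brou\'e, Equivalences of blocks of group algebras, in {\it Finite dimensional algebras and related topics}, Kluwer, 1994, 1--26.

\bibitem{ChXi} P.~Chen and B.~Xing, Stable equivalence of quadratic monomial algebras, arXiv:2611.05889.

\bibitem{Che} X.-W.~Chen, Singularity categories, Schur functors and triangular matrix rings, {\it Algebr. Represent. Theory} 12 (2009), 181--191.

\bibitem{Dal} G.~Dalezios, On singular equivalences of Morita type with level and Gorenstein algebras, {\it Bull. Lond. Math. Soc.} 53 (2021), 1093--1106.

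\bibitem{DR} V.~Dlab and C.~M.~Ringel, Every semiprimary ring is the endomorphism ring of a projective module over a quasi-hereditary ring, {\it Proc. Amer. Math. Soc.} 107 (1989), 1--5.

\bibitem{Dug} A.~Dugas, Stable auto-equivalences for local symmetric algebras, arXiv:1404.0060.

\bibitem{DMV} A.~Dugas and R.~Mart\'{\i}nez-Villa, A note on stable equivalences of Morita type, {\it J. Pure Appl. Algebra} 208 (2007), 421--433.

\bibitem{Hap} D.~Happel, {\it Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge Univ. Press, 1988.

\bibitem{HuXi} W.~Hu and C.~Xi, Derived equivalences and stable equivalences of Morita type, II, {\it Rev. Mat. Iberoam.} 34 (2018), 59--110.

\bibitem{Kel} B.~Keller, Bimodule complexes via strong homotopy actions, {\it Algebr. Represent. Theory} 3 (2000), 357--376.

\bibitem{KoLi} S.~Koenig and Y.~Liu, Simple-minded systems in stable module categories, {\it Q. J. Math.} 63 (2012), 653--674.

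\bibitem{KL} A.~Kuznetsov and V.~Lunts, Categorical resolutions of irrational singularities, {\it Int. Math. Res. Not.} (2015), 4536--4625.

\bibitem{KS} A.~Kuznetsov and E.~Shinder, Categorical absorptions of singularities and degenerations, {\it \'Epijournal G\'eom. Alg\'ebrique}, special volume in honour of C.~Voisin.

\bibitem{Lad} S.~Ladkani, Derived equivalences of triangular matrix rings arising from extensions of tilting modules, {\it Algebr. Represent. Theory} 14 (2011), 57--74.

\bibitem{LCLX} N.~Li, P.~Chen, Y.~Liu and B.~Xing, Classification of Brauer graph algebras under stable equivalence of Morita type, arXiv:2608.22715.

\bibitem{LiLiu} N.~Li and Y.~Liu, A generalization of Dugas' construction on stable auto-equivalences for symmetric algebras, arXiv:2310.13934.

\bibitem{LiuXi} Y.~Liu and C.~Xi, Constructions of stable equivalences of Morita type for finite-dimensional algebras III, {\it J. London Math. Soc.} 76 (2007), 567--585.

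\bibitem{Orl} D.~Orlov, Smooth and proper noncommutative schemes and gluing of DG categories, {\it Adv. Math.} 302 (2016), 59--105.

\bibitem{Ric1} J.~Rickard, Morita theory for derived categories, {\it J. London Math. Soc.} 39 (1989), 436--456.

\bibitem{Ric2} J.~Rickard, Derived categories and stable equivalence, {\it J. Pure Appl. Algebra} 61 (1989), 303--317.

\bibitem{Ric3} J.~Rickard, Derived equivalences as derived functors, {\it J. London Math. Soc.} 43 (1991), 37--48.

\bibitem{Ric4} J.~Rickard, Some recent advances in modular representation theory, in {\it Algebras and modules I}, CMS Conf. Proc. 23, 1998, 157--178.

\bibitem{Wan} Z.~Wang, Singular equivalence of Morita type with level, {\it J. Algebra} 439 (2015), 245--269.

\bibitem{Xi} C.~Xi, Stable equivalences of adjoint type, {\it Forum Math.} 20 (2008), 81--97.

\end{thebibliography}

\end{document}
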